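\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}
\DeclareMathOperator{\tp}{top}
\allowdisplaybreaks

\title{Asymptotically Tight Bounds for\\ Impartial Selection with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism that selects $k$ agents on the basis of their nominations for one another is impartial if no agent can affect its own probability of being selected. Cembrano, Fischer, and Klimm showed that, given a prediction of the $k$ most nominated agents, an impartial mechanism can be optimal when the prediction is right and still obtain a fraction $1-1/e-O(1/k)$ of the optimum when it is wrong. We raise the second guarantee to $1-O(1/\sqrt{k})$ while keeping the first. Our mechanism selects exactly $k$ agents, and on every input it is at least as good in expectation as the predicted set. We also prove that no impartial mechanism guarantees more than $1-\Omega(1/\sqrt{k})$. The optimal robustness is therefore $1-\Theta(1/\sqrt{k})$ at every level of consistency. Both bounds are new even without predictions, where the optimal guarantee was known to lie between $1-O(k^{-1/3})$ and $1-\Omega(1/k)$.
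\end{abstract}

\section{Introduction}

When a society elects a committee from its members, or applicants for a grant review each other's proposals, the voters are also the candidates. A voter close to the cutoff may then gain by withholding support from a deserving rival. \emph{Impartial} mechanisms~\cite{alon,holzman} remove this incentive: the probability of selecting an agent must not depend on what that agent reports. Nominations are modeled as the edges of a directed graph, and a mechanism is judged by comparing the expected total indegree of the vertices it selects with the largest total indegree $\Delta_k$ of any $k$ vertices.

Cembrano, Fischer, and Klimm~\cite{cfk} proposed giving the mechanism a prediction of an optimal set. A mechanism is \emph{$\alpha$-consistent} if it obtains $\alpha\Delta_k$ whenever the prediction is correct, and \emph{$\beta$-robust} if it obtains $\beta\Delta_k$ for every prediction. For each $\rho\in[\frac12,1]$, their main theorem gives an impartial mechanism with
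\[
 \alpha=1-\frac{1-\rho}{k},\qquad
 \beta=\Bigl(1-\frac{2\rho}{k+1}\Bigr)\Bigl(1-\Bigl(\frac{k-1}{k}\Bigr)^k\Bigr).
\]
This robustness tends to $1-1/e$. Their upper bounds on the robustness of $1$-consistent mechanisms are $0$, $\frac12$, and $\frac23$ for $k=1,2,3$, which might suggest that the right answer is $1-1/k$. Even without predictions the rate of convergence has been open. The random partition mechanism of Alon, Fischer, Procaccia, and Tennenholtz~\cite{alon} guarantees $1-O(k^{-1/3})$, and the best upper bound we know of is $1-\frac{1}{k+2}$, due to Bjelde, Fischer, and Klimm~\cite{bjelde}.

\paragraph{Our Results.}
Let $\beta_k(\alpha)$ be the supremum of the robustness guarantees of impartial $\alpha$-consistent $k$-selection mechanisms. We prove that, for every $k$ and every $\alpha\in[0,1]$,
\[
 1-\frac{52}{\sqrt{k}}\;\le\;\beta_k(\alpha)\;\le\;1-\frac{1}{8\sqrt{k}}.
\]
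Perfect consistency thus increases the loss $1-\beta$ by at most a constant factor. The case $\alpha=0$ determines the order of the loss in the problem of Alon et al. Table~\ref{tab:results} compares these bounds with earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & Consistency & Robustness & Reference\\
\midrule
Mechanisms with predictions & $1$ & $1-1/e-O(1/k)$ & \cite{cfk}\\
 & $1$ & $1-52/\sqrt{k}$ & Theorem~\ref{thm:main}\\
\midrule
Mechanisms without predictions & $1-O(k^{-1/3})$ & $1-O(k^{-1/3})$ & \cite{alon}\\
 & $1-3/\sqrt{k}$ & $1-3/\sqrt{k}$ & Theorem~\ref{thm:threshold}\\
\midrule
Upper bounds & any & $1-1/(k+2)$ & \cite{bjelde}\\
 & any & $1-1/(8\sqrt{k})$ & Theorem~\ref{thm:ub}\\
\bottomrule
\end{tabular}
\caption{Bounds for randomized impartial selection of up to $k$ agents.}
\label{tab:results}
\end{table}

We first consider selection without predictions. We select the vertices whose indegree exceeds a random threshold, drawn with density proportional to a negative power of the dual objective of the selection problem. This selects exactly $k$ vertices in expectation. A convexity argument shows that the influences of all agents on the threshold sum to at most $\sqrt{k}$, however many agents and nominations there are. We obtain an impartial mechanism with guarantee $1-3/\sqrt{k}$, which also allows arbitrary nonnegative weights on the nominations (Theorem~\ref{thm:threshold}).

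We then turn to our main result (Theorem~\ref{thm:main}). The threshold mechanism leaves a small part of its budget unused, which a $1$-consistent mechanism cannot afford. We instead start from the predicted set and move probability from predicted to unpredicted vertices, in amounts that neither of the two vertices involved can influence. The difficulty is to do so without any vertex giving or receiving more than one unit. The resulting mechanism selects exactly $k$ vertices, is never worse in expectation than the prediction, and is $(1-52/\sqrt{k})$-robust.

We finally prove the upper bound (Theorem~\ref{thm:ub}), which uses only two graphs. It rules out robustness $1-1/k$ for all $k>64$.

\paragraph{Related Work.}
Impartial selection was introduced by Holzman and Moulin~\cite{holzman} and Alon et al.~\cite{alon}. Fischer and Klimm~\cite{fk} gave an optimal mechanism for $k=1$, and Bjelde et al.~\cite{bjelde} combined it with random partitions for larger $k$. The mechanism of~\cite{cfk} adapts this combination to predictions. For weighted nominations, Alon et al.\ note that their positive results carry over, and Cembrano, Griesbach, and Stahlberg~\cite{cgs} study deterministic mechanisms.

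Our mechanisms use no random partition, but they draw on several other ideas. Selecting an agent if it would qualify under a different report of its own underlies the mechanisms of Tamura and Ohseto~\cite{tamura}, Kurokawa et al.~\cite{kurokawa}, and Cembrano, Klimm, and Merino~\cite{ckm}. Their guarantees depend on a bound on the number of nominations per agent. Comparing two agents using only third-party reports, and letting an agent whose report is ignored absorb a residual, go back to de Clippel, Moulin, and Tideman~\cite{declippel}. The observation that a strict comparison survives, as a weak one, the omission of a single edge is also used in the permutation mechanism~\cite{fk}.

The distributions we sample from are variants of the exponential mechanism of McSherry and Talwar~\cite{mcsherry}, and the convexity we need is a one-dimensional case of the Borell--Brascamp--Lieb inequality~\cite{borell,bl}. Goldberg, Fanti, and Shah~\cite{goldberg} study selection lotteries that are Lipschitz in the review scores. In a different model, Yuan et al.~\cite{yuan} combine perfect consistency with robustness $1-O(1/\sqrt{k})$ for the multiple-choice secretary problem.

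\section{Preliminaries}\label{sec:prelims}

Let $[n]=\{1,\dots,n\}$, and let $\GG_n$ be the set of directed graphs on $[n]$ without loops or parallel edges. We describe a graph by numbers $x_{ji}\in\{0,1\}$, where $x_{ji}=1$ if $j$ nominates $i$, and write $x_j=(x_{ji})_{i\in[n]}$. In a \emph{weighted} graph the numbers $x_{ji}$ with $j\ne i$ are arbitrary nonnegative reals; these appear only in Section~\ref{sec:threshold}. The indegree of $i$ is $d_i=\sum_j x_{ji}$. For a vector $a$ and sets $S,C$ we write
\[
 a(S)=\sum_{i\in S}a_i,\qquad \tp_r(a,C)=\max\{a(S):S\subseteq C,\ |S|=r\},
\]
so that $\Delta_k=\tp_k(d,[n])$. We also write $t^+=\max\{t,0\}$.

The graph $G^{-J}$ is obtained from $G$ by deleting all edges that leave vertices of $J$. We abbreviate $G^{-\{i\}}$ and $G^{-\{i,j\}}$ to $G^{-i}$ and $G^{-ij}$. A quantity written without a graph argument refers to $G$. Note that $d_i(G^{-i})=d_i$.

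We use the model of~\cite{cfk}. A \emph{$k$-selection mechanism with predictions} maps a set $\hat S\subseteq[n]$ of size $k$ and a graph $G\in\GG_n$ to a vector $f(\hat S,G)\in[0,1]^n$ with sum at most $k$. Such a vector is the vector of marginals of a lottery over sets of size at most $k$~\cite[Lemma~2.1]{bjelde}. The mechanism is \emph{exact} if the sum always equals $k$, in which case the lottery selects exactly $k$ vertices. It is \emph{impartial} if $f_i(\hat S,G)=f_i(\hat S,G^{-i})$ for all $\hat S$, $G$, and $i$. Its \emph{value} is $\sum_i f_i(\hat S,G)d_i$. It is $\alpha$-consistent if the value is at least $\alpha\Delta_k$ whenever $d(\hat S)=\Delta_k$, and $\beta$-robust if the value is always at least $\beta\Delta_k$.

We need two elementary facts about a nonnegative vector $a\in\R^C$. First, for $1\le r\le|C|$,
\begin{equation}\label{eq:dual}
 \tp_r(a,C)=\min_{\theta\in\R}L_a(\theta),\qquad\text{where}\quad L_a(\theta)=r\theta+\sum_{i\in C}(a_i-\theta)^+,
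\end{equation}
and the minimum is attained at the $r$th largest entry of $a$. Second, capping the entries does not increase the loss of a lottery. If $p\in[0,1]^C$ has sum $r\in\{0,\dots,|C|\}$ and $\bar a_i=\min\{a_i,\tau\}$ for some $\tau\ge0$, then
\begin{equation}\label{eq:cap}
 \tp_r(\bar a,C)-\sum_{i\in C}p_i\bar a_i\;\le\;\tp_r(a,C)-\sum_{i\in C}p_ia_i.
\end{equation}
Indeed, with $C_s=\{i\in C:a_i>s\}$, the two sides are the integrals of $\min\{r,|C_s|\}-p(C_s)\ge0$ over $s\in[0,\tau]$ and $s\in[0,\infty)$, respectively.

\section{Selecting $k$ Vertices without Predictions}\label{sec:threshold}

Let $k\ge4$ and put $\gamma=\sqrt{k}$. We begin with a lottery that is not impartial, but on which the agents have little influence in total. For later use we define it for choosing $r$ vertices from a subset $C\subseteq[n]$.

Let $G$ be a weighted graph, let $r\in\{0,\dots,|C|\}$, and let $a=(d_i)_{i\in C}$. Suppose that $0<r<|C|$ and $a\ne0$. The function $L_a$ of~\eqref{eq:dual} is then positive and convex, and it grows linearly in both directions. We draw a threshold $\theta\in\R$ with density proportional to $L_a(\theta)^{-\gamma-1}$ and set
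\[
 p^{C,r}_i(G)=\PP[d_i>\theta]\qquad\text{for }i\in C.
\]
If $r\in\{0,|C|\}$ or $a=0$, we set $p^{C,r}_i(G)=r/|C|$.

\begin{lemma}\label{lem:lottery}
For every weighted graph $G$, the vector $p=p^{C,r}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $p(C)=r$ and $\sum_{i\in C}p_id_i\ge(1-1/\gamma)\tp_r(d,C)$.
\item There are $\sigma_1,\dots,\sigma_n\in[0,1]$ with sum at most $\gamma$ such that, for all $i\in C$ and $j\in[n]$,
\[
 p_i(G^{-i})\ge(1-\sigma_i)p_i,\qquad 1-p_i(G^{-j})\ge(1-\sigma_j)(1-p_i).
\]
\item $\sum_{i\in C}|p_i(G^{-i})-p_i|\le\gamma$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:lottery}. Part~(i) is an integration by parts. For part~(ii), deleting edges can only increase the unnormalized density, so it suffices to control the normalizing constant. A suitable power of this constant is a homogeneous and subadditive function of the indegrees, and this bounds the total effect of deleting the edges of each vertex in turn.

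The \emph{threshold mechanism} ignores the prediction and selects vertex $i$ with probability
\[
 f_i(G)=\frac{k}{k+\gamma}\,p_i^{[n],k}(G^{-i}).
\]
By Lemma~\ref{lem:lottery}, these probabilities sum to at most $k$. We prove the following guarantee in Appendix~\ref{app:threshold}.

\begin{theorem}\label{thm:threshold}
For every $k\ge4$, the threshold mechanism is impartial and has value at least $(1-3/\sqrt{k})\Delta_k$ on every weighted graph.
\end{theorem}

\section{Selecting $k$ Vertices with Predictions}\label{sec:main}

We now show that the same rate is compatible with perfect consistency.

\begin{theorem}\label{thm:main}
For every $k$, there is an impartial and exact $k$-selection mechanism with predictions whose value on every input $(\hat S,G)$ is at least
\[
 \max\Bigl\{d(\hat S),\ \Bigl(1-\frac{52}{\sqrt{k}}\Bigr)\Delta_k\Bigr\}.
\]
In particular, the mechanism is $1$-consistent and $(1-52/\sqrt{k})^+$-robust.
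\end{theorem}

We describe the mechanism here and give all proofs in Appendix~\ref{app:main}. For $k\le52^2$ it suffices to return $\hat S$, so let $k>52^2$. We use the parameters
\[
 \gamma=\sqrt{k},\qquad K=2.5\,\gamma,\qquad R=12.7\,\gamma+2,\qquad D=2R+2.
\]
Fix the prediction, and write $P=\hat S$ and $U=[n]\setminus P$. We may assume $|U|\ge k$ by adding isolated vertices to $U$, since the mechanism will never select an isolated vertex of $U$. Unless stated otherwise, $i$ ranges over $P$ and $u$ over $U$.

\paragraph{Swap Rules.}
A \emph{swap rule} assigns to every graph $G$ a nonnegative matrix $T(G)\in\R^{P\times U}$ whose row and column sums are at most $1$, such that $T_{iu}(G)=T_{iu}(G^{-iu})$ for all $i$ and $u$. The entry $T_{iu}$ is an amount of probability that $i$ offers to $u$. The transfer takes place if $u$ receives strictly more nominations from third parties than $i$ does. Formally, the mechanism \emph{induced} by $T$ is given by
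\begin{equation}\label{eq:induced}
 \bar T_{iu}=T_{iu}\,\one\bigl[d_u(G^{-iu})>d_i(G^{-iu})\bigr],\qquad
 f_i=1-\sum_u\bar T_{iu},\qquad f_u=\sum_i\bar T_{iu}.
\end{equation}

\begin{lemma}\label{lem:swap}
The mechanism induced by a swap rule $T$ is impartial and exact, and its value is at least
\[
 d(P)+\sum_{i,u}T_{iu}\bigl(d_u(G^{-i})-d_i\bigr)^+.
\]
\end{lemma}

Every swap rule thus gives a $1$-consistent mechanism. We construct a robust one in three steps. In the first two we measure progress by indegrees capped at twice the average indegree of an optimal set. For a graph with at least one edge, define
\[
 \tau=\frac{2\Delta_k}{k},\qquad v_j=\min\Bigl\{1,\frac{d_j}{\tau}\Bigr\}\ \ (j\in[n]),\qquad
 c_{iu}=\Bigl(\min\Bigl\{1,\frac{d_u(G^{-i})}{\tau}\Bigr\}-v_i\Bigr)^+.
\]
For the graph without edges, all these quantities are $0$. Any $k$ entries of $v$ sum to at most $k/2$, and $c_{iu}\in[0,1]$. The largest capped gain from exchanging $r\in\{0,\dots,k\}$ vertices is
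\[
 g(r)=\tp_r(v,U)+\tp_{k-r}(v,P)-v(P).
\]
We extend $g$ to $[0,k]$ by linear interpolation. It is concave, with $g(0)=0$ and $g(r)\le r$, and its maximum is
\[
 Q=\tp_k(v,[n])-v(P)\ge0.
\]

\paragraph{A Fixed Number of Swaps.}
To exchange about $r$ vertices, we use the lottery of Section~\ref{sec:threshold} to decide both who enters and who leaves. For $r\in\{0,\dots,k\}$, let
\[
 \pin^r_u=p^{U,r}_u,\qquad \pout^r_i=1-p^{P,k-r}_i,\qquad
 B^r_{iu}(G)=\frac{\pin^r_u(G^{-iu})\,\pout^r_i(G^{-iu})}{r+K}.
\]

\begin{lemma}\label{lem:fixed}
$B^r$ is a swap rule with entries at most $1/(r+K)$, and on every graph
\[
 \sum_{i,u}B^r_{iu}c_{iu}\ge g(r)-K-4\gamma-1.
\]
\end{lemma}

\paragraph{Choosing the Number of Swaps.}
The best value of $r$ depends on the graph. Each pair $(i,u)$ has to estimate it from its own graph $G^{-iu}$, and pairs that disagree may overfill a row or a column. We therefore choose $r$ at random and hold back some probability.

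Draw $s\in[0,k]$ with density proportional to $e^{g(s)/K}$, and round it randomly to one of the two adjacent integers so that the conditional expectation is $s$. Let $\pi_r$ be the probability that the result is $r$, and put
\[
 w_r=\lambda\pi_r,\qquad\text{where}\quad\lambda=\frac{Q+K}{Q+2K}.
\]
The fraction $1-\lambda$ that is held back decreases with the available gain $Q$, so it costs at most $K$. Part~(iii) of the next lemma shows that it still covers all disagreements.

\begin{lemma}\label{lem:weights}
For every graph $G$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $\sum_r w_rg(r)\ge Q-2K$.
\item There is a nonnegative vector $y\in\R^n$ with sum at most $2k$ such that, for all $r$ and $J\subseteq[n]$,
\[
 \bigl|\ln w_r(G^{-J})-\ln w_r\bigr|\le\frac{3y(J)}{2K}.
\]
\item $\displaystyle\sum_r w_r+\sum_{j\in[n]}\sum_r\frac{(w_r(G^{-j})-w_r)^+}{r+K}\le1$.
\end{enumerate}
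\end{lemma}

We mix the rules $B^r$ with these weights, leaving out predicted vertices that appear to be above the cap:
\[
 M_{iu}(G)=\one\bigl[d_i(G^{-iu})\le\tau(G^{-iu})\bigr]\sum_{r=0}^k w_r(G^{-iu})\,B^r_{iu}(G).
\]

\begin{lemma}\label{lem:mixture}
$M$ is a swap rule with entries at most $1/K$, and $\sum_{i,u}M_{iu}c_{iu}\ge Q-R$ on every graph.
\end{lemma}

\paragraph{Vertices with Large Indegree.}
Lemma~\ref{lem:mixture} does not yet imply robustness, because missing a single vertex far above the cap may cost a constant fraction of $\Delta_k$. We record the probability that such vertices lack by setting
\[
 m_u=\sum_iM_{iu},\qquad e_u=(1-m_u)\,\one\bigl[d_u>\tau(G^{-u})\bigr].
\]
Neither quantity depends on the edges leaving $u$. Little probability is missing in total, and supplying it would give the guarantee we want.

\begin{lemma}\label{lem:heavy}
On every graph, $e(U)\le D$ and
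\[
 \sum_{i,u}M_{iu}\bigl(d_u(G^{-i})-d_i\bigr)^++\sum_ue_ud_u\;\ge\;\Bigl(1-\frac{2R}{k}-\frac2K\Bigr)\Delta_k-d(P).
\]
\end{lemma}

The amount $e_u$ may depend on the edges of every predicted vertex, so none of them can supply it impartially. We therefore ignore the edges of one vertex $z\in P$, charge all missing probability to $z$, and average over $z$. After a slight rescaling this gives
\begin{equation}\label{eq:final}
 T_{iu}(G)=\frac{1}{k+D}\Bigl(e_u(G^{-i})+\sum_{z\in P}M_{iu}(G^{-z})\Bigr).
\end{equation}
The mechanism of Theorem~\ref{thm:main} is the one induced by this rule through~\eqref{eq:induced}.

\section{Upper Bound}\label{sec:ub}

A loss of order $1/\sqrt{k}$ cannot be avoided, even if no consistency is required and fewer than $k$ vertices may be selected.

\begin{theorem}\label{thm:ub}
For every $k$, if a $k$-selection mechanism with predictions is impartial and $\beta$-robust, then $\beta\le1-\frac{1}{8\sqrt{k}}$. This holds for every fixed number $n\ge k+\lceil\sqrt{k}/3\rceil+2$ of vertices.
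\end{theorem}

The proof, in Appendix~\ref{app:ub}, uses a graph with $k$ vertices of indegree $2$ and about $\sqrt{k}/3$ voters of indegree $1$. Each voter nominates its own block of about $3\sqrt{k}$ of the former vertices. If a voter withdraws its nominations, it becomes indistinguishable from the members of its block, most of which a good mechanism must then select. By impartiality, each voter is likely to be selected in the original graph as well, where selecting it is a mistake.

\section{Discussion}

We have determined the optimal loss of impartial $k$-selection up to a constant factor, at every level of consistency. Since $\hat S$ may be fixed arbitrarily in Theorem~\ref{thm:main}, the rate $1-\Theta(1/\sqrt{k})$ also applies to selecting exactly $k$ agents without predictions.

We have not determined the leading constant, or whether it depends on $\alpha$. Our constants are not optimized: the guarantee of Theorem~\ref{thm:threshold} exceeds $1-1/e$ from $k=67$ on, but that of Theorem~\ref{thm:main} does so only from about $k=2\cdot10^4$. Below that, the bound of~\cite{cfk} remains the better one for $1$-consistent mechanisms. Partition mechanisms also have a property stronger than the impartiality required in~\cite{alon,cfk}, namely that they are impartial for every outcome of their random choices. We do not know whether the optimal rate can be attained under this requirement.

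\appendix

\section{Proofs Deferred from Section~\ref{sec:threshold}}

\subsection{Proof of Lemma~\ref{lem:lottery}}\label{app:lottery}

If $r\in\{0,|C|\}$ or all indegrees in $C$ are zero, then deleting edges does not change $p$, and all claims hold with $\sigma=0$. Assume otherwise. For $s\ge1$ and a nonzero vector $a\in\R^C_{\ge0}$, let
\[
 Z_s(a)=\int_{\R}L_a(\theta)^{-s-1}\,d\theta,\qquad \Psi_s(a)=Z_s(a)^{-1/s},
\]
and let $\Psi_s(0)=0$. The subadditivity in the next lemma is a case of the Borell--Brascamp--Lieb inequality~\cite{borell,bl}; we include the standard one-dimensional proof.

\begin{lemma}\label{lem:sublinear}
$\Psi_s$ is nondecreasing, positively homogeneous, and subadditive on $\R^C_{\ge0}$.
\end{lemma}

\begin{proof}
The first two properties hold because $L_a$ is nondecreasing in $a$ and $L_{ta}(t\theta)=tL_a(\theta)$ for $t>0$. For the third, let $a,b\ne0$. Let $\theta_a\colon(0,1)\to\R$ be the quantile function of the density $L_a^{-s-1}/Z_s(a)$. It is a continuously differentiable increasing bijection with $\theta_a'=L_a(\theta_a)^{s+1}/\Psi_s(a)^s$. Define $\theta_b$ likewise. The map $(t,t')\mapsto t^{s+1}/(t')^{s}$ is convex and homogeneous on $\R^2_{>0}$, hence subadditive. Also $L_{a+b}(\theta_a+\theta_b)\le L_a(\theta_a)+L_b(\theta_b)$. Therefore
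\[
 \theta_a'+\theta_b'\ge\frac{(L_a(\theta_a)+L_b(\theta_b))^{s+1}}{(\Psi_s(a)+\Psi_s(b))^s}
 \ge\frac{L_{a+b}(\theta_a+\theta_b)^{s+1}}{(\Psi_s(a)+\Psi_s(b))^s}.
\]
Substituting $\theta=\theta_a(q)+\theta_b(q)$ gives
\[
 Z_s(a+b)=\int_0^1\frac{\theta_a'(q)+\theta_b'(q)}{L_{a+b}(\theta_a(q)+\theta_b(q))^{s+1}}\,dq\ge(\Psi_s(a)+\Psi_s(b))^{-s}.\qedhere
\]
\end{proof}

Let $a$ and $a^j$ be the vectors of indegrees of the vertices of $C$ in $G$ and $G^{-j}$, respectively. Then $a^j\le a$ and $\sum_{j\in[n]}a^j=(n-1)a$. By Lemma~\ref{lem:sublinear}, $\sum_j\Psi_s(a^j)\ge(n-1)\Psi_s(a)$. Since $1-t^s\le s(1-t)$ for $t\in[0,1]$, the numbers
\begin{equation}\label{eq:sigma}
 \sigma_{j,s}=1-\Bigl(\frac{\Psi_s(a^j)}{\Psi_s(a)}\Bigr)^s\in[0,1]
 \qquad\text{satisfy}\qquad\sum_{j\in[n]}\sigma_{j,s}\le s.
\end{equation}

For part~(i), write $L=L_a$. Apart from finitely many points, $L'(\theta)=r-|\{i\in C:a_i>\theta\}|$, and $L'L^{-\gamma-1}$ is the derivative of $-L^{-\gamma}/\gamma$. As $\gamma>1$, both $L^{-\gamma}$ and $\theta L^{-\gamma}$ vanish at $\pm\infty$. Integrating directly and by parts, respectively, gives
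\begin{equation}\label{eq:parts}
 \E[L'(\theta)]=0,\qquad \E[\theta L'(\theta)]=\frac1\gamma\E[L(\theta)].
\end{equation}
The first identity says that $p(C)=r$. Since $\sum_{i\in C}a_i\one[a_i>\theta]=L(\theta)-\theta L'(\theta)$, the second identity and~\eqref{eq:dual} yield
\[
 \sum_{i\in C}p_ia_i=\Bigl(1-\frac1\gamma\Bigr)\E[L(\theta)]\ge\Bigl(1-\frac1\gamma\Bigr)\tp_r(a,C).
\]

For part~(ii), take $\sigma_j=\sigma_{j,\gamma}$. If $a^j=0$, then $\sigma_j=1$ and the inequalities for $G^{-j}$ are trivial. Otherwise, the density of the threshold for $G^{-j}$ satisfies
\[
 \Psi_\gamma(a^j)^\gamma L_{a^j}^{-\gamma-1}\ge(1-\sigma_j)\,\Psi_\gamma(a)^\gamma L_a^{-\gamma-1},
\]
so it is at least $1-\sigma_j$ times the density for $G$. Both inequalities follow, because $a^j_i\le a_i$ for all $i\in C$, with equality for $i=j$.

For $j=i$, the two inequalities of part~(ii) imply $|p_i(G^{-i})-p_i|\le\sigma_i$. This proves part~(iii).\qed

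\subsection{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

Impartiality holds by definition. The guarantee is immediate if $n=k$ or $d=0$, so assume otherwise. We use the notation of Appendix~\ref{app:lottery} with $C=[n]$ and $r=k$.

If $\theta^*$ minimizes $L$, then $L(\theta)-L(\theta^*)\le(\theta-\theta^*)L'(\theta)$ by convexity. Taking expectations and using~\eqref{eq:parts} gives $\E[L(\theta)]\le\frac{\gamma}{\gamma-1}\Delta_k$. Now fix $j$ with $d_j>0$, so that $a^j\ne0$. Applied to $G^{-j}$, this bound gives
\begin{equation}\label{eq:moment}
 \frac{Z_{\gamma-1}(a^j)}{Z_\gamma(a^j)}\le\frac{\gamma}{\gamma-1}\Delta_k(G^{-j})\le\frac{\gamma}{\gamma-1}\Delta_k.
\end{equation}
Write $L_j=L_{a^j}\le L$. For $\theta\ge d_j$ we have $d_j\le\theta\le L_j(\theta)/k$. For every $\theta$,
\[
 L_j\bigl(L_j^{-\gamma-1}-L^{-\gamma-1}\bigr)=(\gamma+1)\int_{L_j}^{L}L_j\,t^{-\gamma-2}\,dt
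 \le\frac{\gamma+1}{\gamma}\bigl(L_j^{-\gamma}-L^{-\gamma}\bigr).
\]
Using $Z_\gamma(a)\le Z_\gamma(a^j)$, then these two estimates, and finally~\eqref{eq:moment}, we obtain
\begin{align*}
 d_j\bigl(p_j-p_j(G^{-j})\bigr)
 &\le\frac{d_j}{Z_\gamma(a^j)}\int_{d_j}^\infty\bigl(L_j^{-\gamma-1}-L^{-\gamma-1}\bigr)\,d\theta\\
 &\le\frac{\gamma+1}{\gamma k}\cdot\frac{Z_{\gamma-1}(a^j)-Z_{\gamma-1}(a)}{Z_\gamma(a^j)}
 \;\le\;\frac{\gamma+1}{(\gamma-1)k}\,\sigma_{j,\gamma-1}\,\Delta_k.
\end{align*}
By~\eqref{eq:sigma} with $s=\gamma-1\ge1$, these terms sum to at most $(\gamma+1)\Delta_k/k$. Together with Lemma~\ref{lem:lottery}(i) and $k=\gamma^2$, this shows that the value of the mechanism is at least
\[
 \frac{k}{k+\gamma}\Bigl(1-\frac1\gamma-\frac{\gamma+1}{k}\Bigr)\Delta_k
 =\frac{1-2/\gamma-1/\gamma^2}{1+1/\gamma}\,\Delta_k\ge\Bigl(1-\frac3\gamma\Bigr)\Delta_k,
\]
as claimed.\qed

\section{Proofs Deferred from Section~\ref{sec:main}}\label{app:main}

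For a graph $G$ with at least one edge, fix a set $S^*$ of $k$ vertices with $d(S^*)=\Delta_k$, and let $\xi_j=x_j(S^*)/\Delta_k$ for $j\in[n]$. These numbers sum to $1$. Evaluating $S^*$ in $G^{-J}$ shows that
\begin{equation}\label{eq:xi}
 (1-\xi(J))\,\tau\le\tau(G^{-J})\le\tau\qquad\text{for all }J\subseteq[n].
\end{equation}

\subsection{Proof of Lemma~\ref{lem:swap}}

The bounds on the row and column sums give $f\in[0,1]^n$, and the entries of $f$ sum to $|P|=k$. Each $\bar T_{iu}$ depends only on $G^{-iu}$, so the mechanism is impartial. Its value is $d(P)+\sum_{i,u}\bar T_{iu}(d_u-d_i)$.

Note that $d_u(G^{-iu})=d_u(G^{-i})$ and $d_i-1\le d_i(G^{-iu})\le d_i$. If the indicator in~\eqref{eq:induced} is $1$, then integrality gives $d_u\ge d_u(G^{-i})\ge d_i(G^{-iu})+1\ge d_i$. If it is $0$, then $d_u(G^{-i})\le d_i$. In both cases $\bar T_{iu}(d_u-d_i)\ge T_{iu}(d_u(G^{-i})-d_i)^+$.\qed

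\subsection{Proof of Lemma~\ref{lem:fixed}}

We omit the superscript $r$. On every graph, $\pin$ and $\pout$ have entries in $[0,1]$ and sum to $r$. Lemma~\ref{lem:lottery}(iii), applied to $G^{-i}$ and $G^{-u}$ respectively, gives
\[
 \sum_u\pin_u(G^{-iu})\le r+\gamma,\qquad\sum_i\pout_i(G^{-iu})\le r+\gamma.
\]
As $\gamma\le K$, it follows that $B$ is a swap rule. Its entries are at most $1/(r+K)$ by definition.

The inequality is trivial if $r=0$ or $G$ has no edges, so assume otherwise. Let
\[
 h_i=\sum_u\pin_u(G^{-i})\,c_{iu}\in[0,r].
\]
For fixed $i$, apply Lemma~\ref{lem:lottery}(ii) to the graph $G^{-i}$, once for $(U,r)$ and once for $(P,k-r)$. We obtain vectors $\sigma$ and $\sigma'$, each with sum at most $\gamma$, such that
\[
 \pin_u(G^{-iu})\,\pout_i(G^{-iu})\ge(1-\sigma_u-\sigma'_u)\,\pin_u(G^{-i})\,\pout_i(G^{-i}).
\]
Multiplying by $c_{iu}/(r+K)$ and summing gives the first inequality in
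\begin{equation}\label{eq:fixed}
 \sum_{i,u}B_{iu}c_{iu}
 \ge\sum_i\frac{\pout_i(G^{-i})(h_i-2\gamma)}{r+K}
 \ge\sum_i\frac{\pout_i\,h_i}{r+K}-3\gamma
 \ge\frac1r\sum_i\pout_i\,h_i-K-3\gamma.
\end{equation}
The second uses $\sum_i\pout_i(G^{-i})\le r+K$, $\sum_i|\pout_i(G^{-i})-\pout_i|\le\gamma$, and $h_i\le r$. The third uses $\sum_i\pout_i\,h_i\le r^2$.

By Lemma~\ref{lem:lottery}(i), the lotteries $p^{U,r}(G^{-i})$ and $p^{P,k-r}(G)$ each lose at most $\Delta_k/\gamma=\tau\gamma/2$ with respect to the indegrees of their own graph. By~\eqref{eq:cap}, the same holds after capping these indegrees at $\tau$. Let $U_r$ consist of $r$ vertices of $U$ with largest indegree in $G$. With the convention $0/0=0$, we have $\min\{1,d_u(G^{-i})/\tau\}\ge(1-x_{iu}/d_u)v_u\ge v_u-x_{iu}/d_u$. Dropping the positive part in $c_{iu}$, we thus get
\[
 h_i\ge\tp_r(v,U)-\sum_{u\in U_r}\frac{x_{iu}}{d_u}-\frac\gamma2-rv_i,
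\]
while for the second lottery
\[
 -\sum_i\pout_i\,v_i\ge\tp_{k-r}(v,P)-\frac\gamma2-v(P).
\]
Average the first inequality with weights $\pout_i/r$. These weights sum to $1$ and are at most $1/r$, and $\sum_i\sum_{u\in U_r}x_{iu}/d_u\le r$. Together with the second inequality, this gives $\frac1r\sum_i\pout_i\,h_i\ge g(r)-\gamma-1$. Substituting in~\eqref{eq:fixed} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:weights}}

For part~(i), we use a standard estimate for log-concave densities. The function $\phi=(Q-g)/K$ is convex on $[0,k]$ and vanishes at some point $s^*$, so $\phi(s)\le(s-s^*)\phi'(s)$ almost everywhere. Integration by parts gives
\[
 \int_0^k\phi\,e^{-\phi}\,ds\le\Bigl[-(s-s^*)e^{-\phi(s)}\Bigr]_0^k+\int_0^ke^{-\phi}\,ds\le\int_0^ke^{-\phi}\,ds.
\]
Since $g$ is linear between consecutive integers, rounding preserves its expectation. Hence
\begin{equation}\label{eq:mean}
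 \sum_r\pi_r\,(Q-g(r))\le K.
\end{equation}
As $(1-\lambda)Q\le K$, we conclude that $\sum_rw_rg(r)\ge\lambda(Q-K)\ge Q-2K$.

Parts~(ii) and~(iii) are trivial if $G$ has no edges, so assume otherwise. For part~(ii), fix $J$ and let primes denote quantities of $G^{-J}$. By~\eqref{eq:xi}, every vertex $l$ satisfies
\[
 (1-\xi(J))\,v'_l\le v_l\le v'_l+\frac1\tau\sum_{j\in J}x_{jl};
\]
this is also true if $G^{-J}$ has no edges. For every set $S$ of at most $k$ vertices we have $v'(S)\le k/2$, and therefore
\begin{equation}\label{eq:sets}
 -\frac1\tau\sum_{j\in J}x_j(S)\le v'(S)-v(S)\le\frac k2\,\xi(J).
\end{equation}
For integer $r$, the number $g(r)$ is the maximum of $v(S_1)-v(S_2)$ over sets $S_1\subseteq U$ and $S_2\subseteq P$ of size $r$. In $G$, a maximizing set $S_1$ can be taken inside a fixed set $U^*$ of $k$ vertices of $U$ with largest indegree. Applying~\eqref{eq:sets} to maximizers for $G$ and for $G^{-J}$, respectively, gives
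\[
 -\frac k2\,\xi(J)-\frac1\tau\sum_{j\in J}x_j(U^*)\;\le\;g'(r)-g(r)\;\le\;\frac k2\,\xi(J)+\frac1\tau\sum_{j\in J}x_j(P).
\]
Define $y_j=k\xi_j+x_j(P\cup U^*)/\tau$. These numbers sum to at most $k+2\Delta_k/\tau=2k$. On all of $[0,k]$, the difference $g'-g$ lies in an interval of length $y(J)$ that contains $0$. The two normalized densities therefore differ by a factor of at most $e^{y(J)/K}$, and so do $\pi'_r$ and $\pi_r$. Moreover,
\begin{equation}\label{eq:Q}
 |Q'-Q|\le y(J).
\end{equation}
The derivative of $\ln\lambda$ with respect to $Q\ge0$ lies in $[0,\frac1{2K}]$, so $|\ln\lambda'-\ln\lambda|\le y(J)/(2K)$. This proves part~(ii).

For part~(iii), note that $g(r)\le r$ implies $\frac{Q+K}{r+K}\le1+\frac{Q-g(r)}{K}$. By~\eqref{eq:mean}, every graph thus satisfies
\begin{equation}\label{eq:harmonic}
 \sum_r\frac{w_r}{r+K}\le\frac{2\lambda}{Q+K}=\frac{2}{Q+2K}.
\end{equation}
Now take $J=\{j\}$ and $t=3y_j/(2K)$. Part~(ii) gives $(w'_r-w_r)^+\le(1-e^{-t})w'_r$, and~\eqref{eq:Q} gives $Q+2K\le(1+t/3)(Q'+2K)$. Applying~\eqref{eq:harmonic} to $G^{-j}$, we obtain
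\[
 \sum_r\frac{(w'_r-w_r)^+}{r+K}\le\frac{2(1-e^{-t})(1+t/3)}{Q+2K}\le\frac{2t}{Q+2K}.
\]
The last step holds because $(1-e^{-t})(1+t/3)$ vanishes at $0$ and has derivative $\frac13(1+(2+t)e^{-t})\le1$ for $t\ge0$. Summing over $j$ and using $K^2\ge6k$ bounds the double sum in part~(iii) by
\[
 \frac{6k/K}{Q+2K}\le\frac{K}{Q+2K}=1-\lambda.
\]
Since $\sum_rw_r=\lambda$, the claim follows.\qed

\subsection{Proof of Lemma~\ref{lem:mixture}}

The entry $M_{iu}$ depends only on $G^{-iu}$, and it is at most $1/K$ by Lemma~\ref{lem:fixed}. Fix $i$ and let $H=G^{-i}$. By Lemma~\ref{lem:fixed}, and by Lemma~\ref{lem:weights}(iii) applied to $H$,
\[
 \sum_uM_{iu}\le\sum_rw_r(H)\sum_uB^r_{iu}+\sum_u\sum_r\frac{(w_r(H^{-u})-w_r(H))^+}{r+K}\le1.
\]
The same argument with $H=G^{-u}$ bounds the column sums. Hence $M$ is a swap rule.

For the inequality we may assume that $G$ has an edge. Take $y$ from Lemma~\ref{lem:weights}(ii) and let $\varepsilon_j=\xi_j+3y_j/(2K)$, so that $\varepsilon([n])\le1+3k/K$. We claim that
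\begin{equation}\label{eq:entry}
 M_{iu}c_{iu}\ge\sum_rw_rB^r_{iu}\,(c_{iu}-\varepsilon_i-\varepsilon_u).
\end{equation}
If the indicator in the definition of $M_{iu}$ is $1$, this follows from $w_r(G^{-iu})\ge(1-\varepsilon_i-\varepsilon_u)w_r$ and $0\le c_{iu}\le1$. If it is $0$, then $d_i>(1-\xi_i-\xi_u)\tau$ by~\eqref{eq:xi}. In that case $c_{iu}\le1-v_i\le\xi_i+\xi_u$, and the right-hand side of~\eqref{eq:entry} is not positive.

Sum~\eqref{eq:entry} over $i$ and $u$. The row and column sums of each $B^r$ are at most $1$, and so is $\sum_rw_r$. Lemmas~\ref{lem:fixed} and~\ref{lem:weights}(i) therefore give
\[
 \sum_{i,u}M_{iu}c_{iu}\ge(Q-2K)-(K+4\gamma+1)-\Bigl(1+\frac{3k}{K}\Bigr)=Q-12.7\,\gamma-2,
\]
which equals $Q-R$.\qed

\subsection{Proof of Lemma~\ref{lem:heavy}}

Both claims are trivial if $G$ has no edges. Otherwise, let $\theta\le\frac12$ be the $k$th largest entry of $v$. By~\eqref{eq:dual},
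\[
 Q=\sum_u(v_u-\theta)^++\sum_i(\theta-v_i)^+.
\]
Moreover, $c_{iu}\le(v_u-\theta)^++(\theta-v_i)^+$. If $e_u>0$, then $v_u\ge1-\xi_u$ by~\eqref{eq:xi}. Lemma~\ref{lem:mixture} now gives
\[
 R\ge Q-\sum_{i,u}M_{iu}c_{iu}\ge\sum_u(1-m_u)(v_u-\theta)^+\ge\sum_ue_u\Bigl(\frac12-\xi_u\Bigr)\ge\frac{e(U)}{2}-1,
\]
so $e(U)\le D$.

For the second claim, splitting indegrees at $\tau$ shows that
\[
 \bigl(d_u(G^{-i})-d_i\bigr)^+\ge\tau c_{iu}+\bigl(d_u(G^{-i})-\tau\bigr)^+-(d_i-\tau)^+.
\]
If $M_{iu}>0$, then $d_i-x_{ui}\le\tau(G^{-iu})\le\tau$, and thus $(d_i-\tau)^+\le x_{ui}$. Let $W=\{u\in U:d_u>\tau\}$. Since the entries of $M$ are at most $1/K$, we obtain
\[
 \sum_{i,u}M_{iu}\bigl(d_u(G^{-i})-d_i\bigr)^+\ge\tau(Q-R)+\sum_{u\in W}m_u(d_u-\tau)-\frac{d(W)+d(P)}{K}.
\]
Every vertex with indegree above $\tau$ belongs to $S^*$, so $d(W)+d(P)\le2\Delta_k$. For $u\in W$ we have $e_u=1-m_u$. The left-hand side of the claimed inequality is therefore at least
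\[
 \tau Q+\sum_{u\in W}(d_u-\tau)-\Bigl(\frac{2R}{k}+\frac2K\Bigr)\Delta_k.
\]
Finally, $Q=v(S^*)-v(P)$, and $d_j=\tau v_j+(d_j-\tau)^+$ for every vertex $j$. It follows that $\tau Q+\sum_{u\in W}(d_u-\tau)=\Delta_k-d(P)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that~\eqref{eq:final} defines a swap rule. None of its terms depends on the edges leaving $i$ or $u$. By Lemmas~\ref{lem:mixture} and~\ref{lem:heavy}, each row sums to at most $(D+k)/(k+D)=1$. Column $u$ sums to
\[
 \frac{1}{k+D}\sum_{z\in P}\bigl(e_u(G^{-z})+m_u(G^{-z})\bigr)\le\frac{k}{k+D}.
\]
By Lemma~\ref{lem:swap}, the induced mechanism is impartial and exact, and its value is at least $d(P)+\frac{1}{k+D}\sum_{z\in P}\Gamma_z$, where
\[
 \Gamma_z=\sum_{i,u}M_{iu}(G^{-z})\bigl(d_u(G^{-i})-d_i\bigr)^++\sum_ue_u(G^{-z})\bigl(d_u(G^{-z})-d_z\bigr)^+\ge0.
\]
In particular, the value is at least $d(P)$.

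For robustness, assume that $G$ has an edge and let $\kappa=1-2R/k-2/K$. Since $k>52^2$, we have $\kappa\in(0,1)$. Observe that
\[
 \bigl(d_u(G^{-i})-d_i\bigr)^+\ge\bigl(d_u(G^{-zi})-d_i(G^{-z})\bigr)^+-x_{zi}.
\]
The row sums of $M(G^{-z})$ are at most $1$, and $P$ has total indegree $d(P)-x_z(P)$ in $G^{-z}$. Both parts of Lemma~\ref{lem:heavy}, applied to $G^{-z}$, thus give
\begin{align*}
 \Gamma_z&\ge\kappa\Delta_k(G^{-z})-\bigl(d(P)-x_z(P)\bigr)-x_z(P)-Dd_z\\
 &\ge\kappa(1-\xi_z)\Delta_k-d(P)-Dd_z,
\end{align*}
where the second step uses~\eqref{eq:xi}. Summing over $z\in P$ yields $\sum_z\Gamma_z\ge\kappa(k-1)\Delta_k-(k+D)d(P)$. The ratio between the value of the mechanism and $\Delta_k$ is therefore at least
\[
 \kappa\,\frac{k-1}{k+D}\ge\kappa-\frac{D+1}{k}=1-\frac{4R+3}{k}-\frac2K=1-\frac{51.6}{\sqrt{k}}-\frac{11}{k}\ge1-\frac{52}{\sqrt{k}},
\]
using $\sqrt{k}>52$ in the last step.\qed

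\section{Proofs Deferred from Section~\ref{sec:ub}}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{app:ub}

We first symmetrize the mechanism, as in~\cite{holzman}. Let $f$ be impartial and $\beta$-robust, fix any prediction $\hat S$, and define
\[
 \bar f_i(G)=\frac1{n!}\sum_\varphi f_{\varphi(i)}(\hat S,\varphi(G)),
\]
where $\varphi$ ranges over the permutations of $[n]$ and $\varphi(G)$ is the relabeled graph. Every summand defines an impartial mechanism with value at least $\beta\Delta_k$, so $\bar f$ is such a mechanism too. In addition, $\bar f$ gives equal probabilities to any two vertices related by an automorphism of $G$.

Let $m=\lceil\sqrt{k}/3\rceil$ and $b=\lfloor k/m\rfloor$. The graph $G$ contains a set $A$ of $k$ vertices, a disjoint set $V$ of $m$ voters, and two further vertices $o$ and $o'$. All other vertices are isolated. Choose disjoint blocks $A_j\subseteq A$ of size $b$, one for each $j\in V$. Vertex $o$ nominates all of $A\cup V$, each voter $j$ nominates $A_j$, and $o'$ nominates the vertices of $A$ that lie in no block. Then the vertices of $A$ have indegree $2$, the voters have indegree $1$, and $\Delta_k=2k$.

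Put $\ell=2k(1-\beta)\ge0$. By symmetry, $\bar f$ selects all voters with the same probability $q$. Its value on $G$ is at most $2(k-mq)+mq$, so
\begin{equation}\label{eq:ub1}
 mq\le\ell.
\end{equation}

Now fix $j\in V$. In $G^{-j}$, each of the $b+1$ vertices of $A_j\cup\{j\}$ has an incoming edge from $o$ and no other incident edge. Impartiality implies that $j$ is still selected with probability $q$, and by symmetry so is every vertex of $A_j$. The value on $G^{-j}$ is thus at most $2(k-b)+(m-1)+(b+1)q$. On the other hand, $\Delta_k(G^{-j})=2k-b$, so the value is at least $\beta(2k-b)\ge2k-b-\ell$. Hence
\begin{equation}\label{eq:ub2}
 (b+1)q\ge b+1-m-\ell.
\end{equation}
Eliminating $q$ from~\eqref{eq:ub1} and~\eqref{eq:ub2} gives
\[
 \ell\ge m\,\frac{b+1-m}{b+1+m}.
\]
For $k\le2$ the right-hand side equals $k/(k+2)\ge\sqrt{k}/4$. For $k\ge3$, the number $t=m/\sqrt{k}$ lies in $[\frac13,\frac23]$, and $b+1\ge k/m$ implies
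\[
 \ell\ge\sqrt{k}\;\frac{t(1-t^2)}{1+t^2}\ge\frac{\sqrt{k}}{4}.
\]
The last inequality holds because $4t(1-t^2)-(1+t^2)$ is concave on $[\frac13,\frac23]$ and takes the values $\frac2{27}$ and $\frac1{27}$ at the endpoints. In both cases $1-\beta=\ell/(2k)\ge1/(8\sqrt{k})$.\qed

\end{document}
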